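\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Keller--Osserman Conditions for Elliptic Systems with Gradient Terms, without Symmetry or Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system $\Delta u=g(v)$, $\Delta v=f(|\nabla u|)$, and the corresponding inequalities, for arbitrary continuous nondecreasing $f$ and $g$. We show that a single integral decides whether positive radial entire solutions exist, and we answer a question of Devine. We then prove a universal interior estimate that requires neither symmetry of the solution nor convexity of the nonlinearities. For a large class of pairs $(f,g)$, including $g(t)=t^p$ with any $p>0$ and any $f$, it shows that the radial criterion is also optimal for non-radial solutions. For $g(t)=t^p$ it also gives the optimal condition for $u$ to be bounded in Lipschitz domains. Some restriction on $(f,g)$ is necessary: if $f$ grows logarithmically, the inequalities may have positive entire solutions although they have no radial ones.
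\end{abstract}

\section{Introduction}

Let $f$ be continuous, nondecreasing and positive on $(0,\infty)$, and let $F(s)=\int_0^sf$. By the classical theorem of Keller \cite{K} and Osserman \cite{O}, the inequality $\Delta u\ge f(u)$ has a positive solution in $\R^N$ exactly when $\int_1^\infty F^{-1/2}=\infty$. Monotonicity is the only structure required of $f$. No symmetry is required of $u$, because the comparison principle reduces the problem to the radial case.

We ask how much of this remains true for the system
\begin{equation}\label{eq}
\Delta u=g(v),\qquad \Delta v=f(|\nabla u|)\qquad\mbox{in }\Omega,
\end{equation}
for which that reduction is not available, and for the inequalities
\begin{equation}\label{ineq}
\Delta u\ge g(v),\qquad \Delta v\ge f(|\nabla u|),\qquad v\ge0\qquad\mbox{in }\Omega.
\end{equation}
Throughout, $\Omega\subset\R^N$ is open, $N\ge2$, and $f,g:[0,\infty)\to[0,\infty)$ are continuous, nondecreasing and positive on $(0,\infty)$. Solutions are of class $C^2$. They are called positive if $u,v>0$, and entire if $\Omega=\R^N$.

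The case $g(t)=t$, $f(t)=t^2$ comes from a model of viscous heat-conducting flow and was studied by D\'iaz, Lazzo and Schmidt \cite{DLS}. For $g(t)=t^p$ and $f\in C^1$, Singh \cite{S} proved that positive radial entire solutions of \eqref{eq} exist if and only if
\begin{equation}\label{singh}
\int_1^\infty\Big(\int_0^sF(t)\,dt\Big)^{-p/(2p+1)}ds=\infty,
\end{equation}
and he classified the boundary behaviour of radial solutions in balls. Weighted and quasilinear versions, all radial, were treated in \cite{FV,GGS,BGW,DK,D1}.

For general $g$, two conditions are known from the work of Devine and Singh \cite{DS} and Devine \cite{D2}. Put $G_1(s)=\int_0^sg(t)t^{-1/2}dt$ and $G_2(s)=\int_0^sg^2$. A necessary condition for radial solutions to blow up at a finite radius is
\begin{equation}\label{nec}
\int_1^\infty\frac{ds}{g\big(G_1^{-1}(C\int_0^s\sqrt f)\big)}<\infty\quad\mbox{for some }C>0,
\end{equation}
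and a sufficient one is
\begin{equation}\label{suf}
\int_1^\infty\frac{ds}{g\big(G_2^{-1}(C\int_0^sF)\big)}<\infty\quad\mbox{for all }C>0.
\end{equation}
They agree when $g$ is asymptotic to a power. Their equivalence in general is posed as an open problem at the end of \cite{D2}.

To our knowledge, \cite{D2} is also the only earlier work on non-radial solutions of \eqref{ineq}. Using spherical means and Jensen's inequality, it shows that a positive entire solution of \eqref{ineq} yields a radial one of \eqref{eq}, provided that $f$ and $g$ are both \emph{convex}. In particular, \eqref{singh} is optimal without symmetry when $p\ge1$ and $f$ is convex. That paper also allows weights, which we do not consider.

We first prove that \eqref{nec} is sufficient as well as necessary, for all $f$ and $g$, and that it is not equivalent to \eqref{suf}. We next obtain a local a priori estimate for all solutions of \eqref{ineq}. It shows that \eqref{singh} is optimal without symmetry for every $p>0$ and every $f$, and it extends Singh's criterion for the boundedness of $u$ to non-radial solutions in Lipschitz domains. Finally, we show that the reduction to radial solutions is false for general $f$ and $g$.

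The a priori estimate is proved by following a chain of balls along which the solution grows. This idea goes back to Domar's work on subharmonic functions \cite{Do} and is related to the doubling lemma of \cite{PQS}. For systems with power nonlinearities and no gradient terms, Keller--Osserman estimates were obtained without comparison arguments in \cite{BGY}.

\section{Main results}

Set
$$
\phi(t)=\sqrt{f(t)},\qquad\gamma(t)=g(t^2),\qquad H(t)=\int_0^t\phi,\qquad K(t)=\int_0^t\gamma .
$$
The inverse functions $a=H^{-1}$ and $b=K^{-1}$ are concave increasing bijections of $[0,\infty)$, with $a'=1/\phi(a)$ and $b'=1/\gamma(b)$ on $(0,\infty)$. Our results are expressed through
$$
\I(E)=\int_E^\infty a'(s)b'(s)\,ds,\qquad \J(E)=\int_E^\infty\frac{a(s)b(s)}{s^2}\,ds\qquad(E>0).
$$
Concavity gives $\I\le\J$, and the finiteness of either integral does not depend on $E$. Note that $\I$ is the escape time of the planar Hamiltonian system $w'=\gamma(z)$, $z'=\phi(w)$ along the curve $H(w)=K(z)$.

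We begin with radial solutions.

\begin{theorem}\label{trad}
\begin{enumerate}
\item[(i)] Assume $\I(1)=\infty$. Then \eqref{eq} has positive radial entire solutions, with arbitrary central values $u(0),v(0)>0$. Every positive radial solution of \eqref{eq} in a ball is bounded.
\item[(ii)] Assume $\I(1)<\infty$. Then \eqref{ineq} has no positive radial entire solution. For any central values $u(0),v(0)>0$, there is a ball $B_R$ in which \eqref{eq} has a positive radial solution with $v\to\infty$ on $\partial B_R$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rex}
(i) Since $G_1(s)=2K(\sqrt s)$, the integral in \eqref{nec} equals $\int_{H(1)}^\infty a'(s)b'(Cs/2)\,ds$. As $a'$ and $b'$ are nonincreasing, it converges if and only if $\I(1)<\infty$, whatever $C$ is. Thus \eqref{nec} is the exact condition for blow-up.

(ii) Let $g(t)=e^t$ and $f(t)=\log^\kappa(1+t)$, $\kappa>0$. As $s\to\infty$ we have $a'(s)\asymp(\log s)^{-\kappa/2}$ and $b'(s)\asymp s^{-1}(\log s)^{-1/2}$. So \eqref{nec} holds if and only if $\kappa>1$. On the other hand, $g(G_2^{-1}(y))=\sqrt{1+2y}$ and $\int_0^sF\asymp s^2\log^\kappa s$, so \eqref{suf} holds if and only if $\kappa>2$. The question in \cite{D2} therefore has a negative answer.
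\end{remark}

We now drop the symmetry assumption. We write $\av hB$ for the mean of $h$ over a ball $B$.

\begin{theorem}\label{test}
There is a constant $C_0$, depending only on $N$, with the following property. If $(u,v)$ solves \eqref{ineq}, $\overline B_R(x)\subset\Omega$, $E>0$ and $R\ge C_0\J(E)$, then
\begin{equation}\label{est}
v(x)\le2b(E)^2\qquad\mbox{and}\qquad \av{|\nabla u|}{B_{R/4}(x)}\le2^{N+1}a(E).
\end{equation}
In particular, if $\J(1)<\infty$, every entire solution of \eqref{ineq} has $v\equiv0$ and $u$ constant.
\end{theorem}

Call a function $h$ \emph{doubling} if $\limsup_{t\to\infty}h(2t)/h(t)<\infty$, and \emph{reverse doubling} if $\liminf_{t\to\infty}h(\lambda t)/h(t)>1$ for some $\lambda>1$. Consider the hypotheses
\begin{enumerate}
\item[(H1)] $f$ is reverse doubling or $g$ is doubling;
\item[(H2)] $g$ is reverse doubling or $f$ is doubling.
\end{enumerate}
Both hold if one of $f,g$ is a positive power and the other is arbitrary. They also hold if $f,g$ are both concave, or both convex and nonconstant.

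\begin{theorem}\label{tliou}
Assume {\rm(H1)} and {\rm(H2)}. Then the following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{ineq} has an entire solution with $v\not\equiv0$;
\item[(ii)] \eqref{eq} has a positive radial entire solution;
\item[(iii)] $\I(1)=\infty$;
\item[(iv)] $\J(1)=\infty$.
\end{enumerate}
\end{theorem}

The next result concerns the behaviour of $u$ at the boundary.

\begin{theorem}\label{tbd}
Let $g$ be doubling and reverse doubling, and let $\I(1)<\infty$.
\begin{enumerate}
\item[(i)] If $\int_1^\infty aa'b'<\infty$, then $u$ is bounded for every solution of \eqref{ineq} in every bounded Lipschitz domain.
\item[(ii)] If $\int_1^\infty aa'b'=\infty$, then every positive radial solution of \eqref{eq} in $B_R$ with $v\to\infty$ on $\partial B_R$ also has $u\to\infty$ on $\partial B_R$.
\end{enumerate}
\end{theorem}

For the system studied in \cite{S} we obtain:

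\begin{cor}\label{cp}
Let $g(t)=t^p$ with $p>0$, and let $f$ be arbitrary. Then \eqref{ineq} has an entire solution with $v\not\equiv0$ if and only if \eqref{singh} holds. If \eqref{singh} fails, then $u$ is bounded for all solutions of \eqref{ineq} in all bounded Lipschitz domains if and only if
$$
\int_1^\infty s\Big(\int_0^sF(t)\,dt\Big)^{-p/(2p+1)}ds<\infty .
$$
\end{cor}

\begin{cor}\label{cpq}
Let $g(t)=t^p$ and $f(t)=t^q$ with $p,q>0$. Then \eqref{ineq} has an entire solution with $v\not\equiv0$ if and only if $pq\le1$. If $pq>1$, $\Omega\ne\R^N$ and $d(x)={\rm dist}(x,\partial\Omega)$, then every solution of \eqref{eq} with $v\ge0$ satisfies
$$
v(x)\le Cd(x)^{-\frac{q+2}{pq-1}},\qquad|\nabla u(x)|\le Cd(x)^{-\frac{2p+1}{pq-1}},\qquad C=C(N,p,q).
$$
\end{cor}

These are the exponents of the radial blow-up solutions found in \cite{S} for $p,q\ge1$. Our last result shows that Theorem \ref{tliou} needs some hypothesis on $(f,g)$.

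\begin{theorem}\label{tex}
Let $N\ge3$ and suppose that $f(t)\le c\log^\kappa(e+t)$ for all $t\ge0$, where $c>0$ and $\kappa<2$. Then \eqref{ineq} has a positive entire solution for every $g$.
\end{theorem}

\begin{remark}
(i) For $N\ge3$ and $1<\kappa<2$, the inequalities $\Delta u\ge e^v$, $\Delta v\ge\log^\kappa(1+|\nabla u|)$ thus have positive entire solutions. By Remark \ref{rex}(ii), none of them is radial. Hence convexity cannot simply be deleted from \cite[Theorem 1.1]{D2}.

(ii) The exponent $2$ in Theorem \ref{tex} cannot be increased. If $f(t)=\log^\kappa(1+t)$ and $g(t)=\exp(t^\mu)$, then $a(s)b(s)/s^2\asymp s^{-1}(\log s)^{1/(2\mu)-\kappa/2}$. So $\J(1)<\infty$ when $\kappa>2+1/\mu$. We do not know the exact criterion for non-radial solutions when (H1) or (H2) fails.

(iii) The radius in Theorem \ref{trad}(ii) cannot always be prescribed. For $g(t)=t$ and $f(t)=e^t$ one has $\J(0^+)<\infty$. Letting $E\to0$ in \eqref{est} shows that there is no positive solution in $B_R$ for $R>C_0\J(0^+)$. The existence statements in \cite[Theorem 2.1]{S} should therefore be read as holding for some $R$.
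\end{remark}

Section 3 collects the properties of $\I$ and $\J$ that we need. The theorems are proved in Sections 4--7, in the order stated.

\section{A discretisation of the two integrals}

We write $\tau(E)=a(E)b(E)/E$. We shall often use the following consequences of monotonicity, together with their analogues for $b,K,\gamma$:
\begin{equation}\label{basic}
\tfrac t2\,\phi(\tfrac t2)\le H(t)\le t\phi(t),\qquad a'(s)\le\frac{a(s)}s,\qquad a(\lambda s)\le\lambda a(s)\quad(\lambda\ge1).
\end{equation}
Given $E_0>0$, define
$$
E_{k+1}=\max\{H(2a(E_k)),\,K(2b(E_k))\},\qquad a_k=a(E_k),\qquad b_k=b(E_k).
$$
This is the first level at which \emph{both} $a$ and $b$ have doubled. Thus
\begin{equation}\label{ladder}
a_{k+1}\ge2a_k\quad\mbox{and}\quad b_{k+1}\ge2b_k,\quad\mbox{with equality in at least one of them.}
\end{equation}
In particular $E_k\to\infty$. Put
$$
m_k=\frac{a_k}{\gamma(b_k)}+\frac{b_k}{\phi(a_k)}=a_kb'(E_k)+b_ka'(E_k).
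$$

\begin{lemma}\label{lsum}
We have $\sum_{k\ge1}m_k\le4\I(E_0)$, and $\tau(E_{k+1})\le4m_k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Since $b'$ is nonincreasing,
$$
\int_{E_{k-1}}^{E_k}a'b'\ge(a_k-a_{k-1})\,b'(E_k)\ge\tfrac12a_kb'(E_k).
$$
The same holds with $a$ and $b$ interchanged, and the first claim follows. For the second, suppose that $a_{k+1}=2a_k$. By \eqref{basic} and \eqref{ladder}, $E_{k+1}=K(b_{k+1})\ge\frac12b_{k+1}\gamma(b_k)$. Hence $\tau(E_{k+1})\le4a_k/\gamma(b_k)\le4m_k$. The case $b_{k+1}=2b_k$ is symmetric.
\end{proof}

\begin{lemma}\label{ldbl}
The following hold for $E\ge1$, with $C$ independent of $E$.
\begin{enumerate}
\item[(i)] If $f$ is doubling, then $a(E)/E\le Ca'(E)$.
\item[(ii)] If $f$ is reverse doubling, then $\int_E^\infty a(s)s^{-2}ds\le Ca(E)/E$.
\end{enumerate}
The same statements hold with $g,b$ in place of $f,a$.
\end{lemma}

\begin{proof}
Each property passes from $f$ to $\phi$ and from $g$ to $\gamma$, so it suffices to treat $f$.

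(i) We have $H(t)\ge\frac t2\phi(\frac t2)\ge t\phi(t)/C$ for $t\ge a(1)$. Take $t=a(E)$.

(ii) Summing a geometric series gives $\int_t^\infty\frac{d\sigma}{\sigma\phi(\sigma)}\le C/\phi(t)$ for large $t$, hence for all $t\ge a(1)$. We use Fubini's theorem, split the resulting integral at $2a(E)$, and apply \eqref{basic}:
$$
\int_E^\infty\frac{a(s)}{s^2}ds=\frac{a(E)}E+\int_{a(E)}^\infty\frac{dt}{H(t)}
\le\frac{2a(E)}E+2\int_{a(E)}^\infty\frac{d\sigma}{\sigma\phi(\sigma)}\le\frac{2a(E)}E+Ca'(E).
$$
Since $a'(E)\le a(E)/E$, the proof is complete.
\end{proof}

\begin{lemma}\label{lIJ}
Under {\rm(H1)} and {\rm(H2)}, $\I(1)<\infty$ implies $\J(1)<\infty$.
\end{lemma}

\begin{proof}
Take $E_0=1$. We claim that, with $C$ independent of $k$,
\begin{equation}\label{step}
J_k:=\int_{E_k}^{E_{k+1}}\frac{ab}{s^2}\,ds\le C\tau(E_k)+C\int_{E_k}^{E_{k+1}}a'b'\,ds .
\end{equation}
Suppose that $b_{k+1}=2b_k$, so that $J_k\le2b_k\int_{E_k}^{E_{k+1}}as^{-2}ds$. If $f$ is reverse doubling, Lemma \ref{ldbl}(ii) gives $J_k\le C\tau(E_k)$. Otherwise $g$ is doubling, by (H1). Integration by parts then gives
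$$
J_k\le2\tau(E_k)+2\int_{E_k}^{E_{k+1}}a'(s)\frac{b(s)}s\,ds,
$$
and \eqref{step} follows from Lemma \ref{ldbl}(i) for $g$. If instead $a_{k+1}=2a_k$, we interchange $a$ and $b$ and use (H2). Now sum \eqref{step} over $k$ and apply Lemma \ref{lsum}.
\end{proof}

\section{Proof of Theorem \ref{trad}}

The proof has four steps. The inequalities \eqref{conv} and the bound on $v'$ in Step 3 follow \cite{S,DS}; the new part is Step 2.

\medskip\noindent{\it Step 1: Basic inequalities.}
Let $(u,v)$ be a positive radial solution of \eqref{ineq} in $B_R$, $R\le\infty$. Then $v$ is nondecreasing in $r=|x|$. Define
\begin{equation}\label{wpsi}
w(r)=r^{1-N}\int_0^rt^{N-1}g(v(t))\,dt,\qquad\psi(r)=r^{1-N}\int_0^rt^{N-1}f(w(t))\,dt,
\end{equation}
and $z=\sqrt v$. We have $u'\ge w>0$ for $r>0$, hence $v'\ge\psi$. For solutions of \eqref{eq}, $u'=w$ and $v'=\psi$.

Since $g(v)$ is nondecreasing, $w\le rg(v)/N$, while $w'=g(v)-(N-1)w/r$. This gives the first pair of inequalities below. In particular $w$ is increasing, and the same argument then gives the second pair:
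\begin{equation}\label{conv}
\frac{g(v)}N\le w'\le g(v),\qquad\frac{f(w)}N\le\psi'\le f(w).
\end{equation}
For $0<r<r+\rho<R$, integration yields $w(r+\rho)\ge\rho g(v(r))/N$ and $v(r+\rho)\ge\rho^2f(w(r))/(2N)$. Hence
\begin{equation}\label{push}
w(r+\rho)\ge\frac\rho{2N}\gamma(z(r)),\qquad z(r+\rho)\ge\frac\rho{2N}\phi(w(r)).
\end{equation}

\medskip\noindent{\it Step 2: If $\I(1)<\infty$, then $R<\infty$.}
Suppose that $R=\infty$. Since $E_1\to0$ as $E_0\to0$, we can fix $E_0$ such that $w(1)\ge a_1$ and $z(1)\ge b_1$. We claim that if $w\ge a_k$ and $z\ge b_k$ at some $r$, then $w\ge a_{k+1}$ and $z\ge b_{k+1}$ at $r+4Nm_k+2Nm_{k+1}$.

By \eqref{ladder} and the symmetry of \eqref{push}, we may assume that $a_{k+1}=2a_k$. The first inequality in \eqref{push} gives $w(r+4Nm_k)\ge2m_k\gamma(b_k)\ge a_{k+1}$. The second then gives
$$
z(r+4Nm_k+2Nm_{k+1})\ge m_{k+1}\phi(a_{k+1})\ge b_{k+1}.
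$$
As $w$ is increasing, the claim follows. By induction and Lemma \ref{lsum}, $w(1+24N\I(E_0))\ge a_k$ for every $k$. This is impossible, because $a_k\to\infty$.

\medskip\noindent{\it Step 3: If $\I(1)=\infty$, $R<\infty$ and $(u,v)$ solves \eqref{eq}, then $u$ and $v$ are bounded.}
Multiply $v''\le f(w)$ by $v'$ and integrate. Since $w$ is increasing, we get $(v')^2\le2f(w)v$. Therefore
\begin{equation}\label{upper}
z'\le\phi(w),\qquad w'\le\gamma(z).
\end{equation}
Let $E(r)=H(w(r))+K(z(r))>0$. Then $w\le a(E)$ and $z\le b(E)$, so
$$
E'\le2\phi(w)\gamma(z)\le\frac2{a'(E)b'(E)}.
$$
Thus $\int_{E(0)}^{E(r)}a'b'\le2R$, and $E$ is bounded. Hence so are $w$, $v$ and $u$.

\medskip\noindent{\it Step 4: Conclusion.}
Fix $u(0),v(0)>0$. By Schauder's theorem, the equation $v(r)=v(0)+\int_0^r\psi$, with $\psi$ given by \eqref{wpsi}, has a solution near $r=0$. With $u=u(0)+\int_0^rw$ we obtain a positive radial solution of \eqref{eq}. By Peano's theorem it has a maximal continuation, defined on some $[0,R)$. If $R<\infty$ then $v\to\infty$, for otherwise $u,v,w,\psi$ would have finite limits and the solution could be continued. Part (i) now follows from Step 3, and part (ii) from Step 2. \qed

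\section{Proof of Theorem \ref{test}}

In this section $C$ depends only on $N$.

\subsection{Local estimates}

The first lemma says that the gradient of a subharmonic function cannot concentrate on a small set unless it is much larger on the doubled ball.

\begin{lemma}\label{lconc}
Let $u\in C^2(\overline B_{2r})$ and $\Delta u\ge0$. Then
\begin{equation}\label{mass}
\int_{B_{3r/2}}\Delta u\le\frac Cr\int_{B_{2r}}|\nabla u|,
\end{equation}
and for every measurable $S\subset B_r$,
\begin{equation}\label{conc}
\int_S|\nabla u|\le C\Big(\frac{|S|}{|B_r|}\Big)^{1/N}\int_{B_{2r}}|\nabla u|.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $0\le\eta\in C_c^\infty(B_2)$ equal $1$ on $B_{3/2}$. Then \eqref{mass} follows from $\int\eta\Delta u=-\int\nabla\eta\cdot\nabla u$.

Let $P\in C^1(\R^N)$ be the Newtonian potential of ${\bf1}_{B_{3/2}}\Delta u$, so that $|\nabla P(x)|\le C\int_{B_{3/2}}|x-y|^{1-N}\Delta u(y)\,dy$. For every measurable $S\subset\R^N$ we have $\int_S|x-y|^{1-N}dx\le C|S|^{1/N}$. With \eqref{mass} this gives
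\begin{equation}\label{pot}
\int_S|\nabla P|\le C|S|^{1/N}\int_{B_2}|\nabla u|.
\end{equation}
The function $u-P$ is harmonic in $B_{3/2}$. By the mean value property and \eqref{pot} with $S=B_{3/2}$,
$$
\sup_{B_1}|\nabla(u-P)|\le C\int_{B_{3/2}}(|\nabla u|+|\nabla P|)\le C\int_{B_2}|\nabla u|.
$$
Since $|S|\le C|S|^{1/N}$ for $S\subset B_1$, this estimate and \eqref{pot} prove \eqref{conc}.
\end{proof}

For a solution of \eqref{ineq}, write $A_r(y)=\av{|\nabla u|}{B_r(y)}$ and $V_r(y)=\av v{B_r(y)}$, and set
$$
Q(E,r,y)=\max\Big\{\frac{A_r(y)}{a(E)},\ \frac{V_r(y)}{b(E)^2}\Big\}.
$$

\begin{lemma}\label{lgrow}
There is $L=L(N)>0$ such that, if $E>0$, $r=L\tau(E)$ and $\overline B_{2r}(y)\subset\Omega$, then
$$
Q(E,r,y)>2\quad\Longrightarrow\quad Q(E,2r,y)>2^{N+3}.
$$
\end{lemma}

\begin{proof}
All balls are centred at $y$. We abbreviate $a=a(E)$, $b=b(E)$ and $Q_2=Q(E,2r,y)$. Testing the second inequality of \eqref{ineq} with a cut-off function, and applying \eqref{mass} to the first, we find
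$$
\av{f(|\nabla u|)}{B_r}\le Cr^{-2}V_{2r},\qquad\av{g(v)}{B_r}\le Cr^{-1}A_{2r}.
$$
Let $S=B_r\cap\{|\nabla u|>a\}$ and $T=B_r\cap\{v>b^2\}$. By \eqref{basic}, $f(a)\ge(E/a)^2$ and $g(b^2)\ge E/b$. Chebyshev's inequality and $r=Lab/E$ therefore give
$$
\frac{|S|}{|B_r|}\le\frac{CQ_2b^2}{r^2f(a)}\le\frac{CQ_2}{L^2},\qquad
\frac{|T|}{|B_r|}\le\frac{CQ_2a}{r\,g(b^2)}\le\frac{CQ_2}L .
$$
On $S$ we use \eqref{conc}. On $T$ we use $\sup_{B_r}v\le2^NV_{2r}$, which holds because $v$ is nonnegative and subharmonic. This yields
$$
\frac{A_r}a\le1+C\Big(\frac{Q_2}{L^2}\Big)^{1/N}Q_2,\qquad\frac{V_r}{b^2}\le1+\frac{CQ_2^2}L .
$$
Choose $L$ so large that both right-hand sides are at most $2$ whenever $Q_2\le2^{N+3}$.
\end{proof}

\begin{lemma}\label{lcov}
Let $h\ge0$ be continuous on $\overline B_{3\rho}(x)$ and let $0<r\le\rho$. Then there is $y\in\overline B_{2\rho}(x)$ such that $\av h{B_\rho(x)}\le2^N\av h{B_r(y)}$.
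\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_{B_\rho(x)}h\le\int_{B_{2\rho}(x)}\av h{B_r(y)}\,dy$. Take $y$ where the integrand on the right is largest.
\end{proof}

\subsection{Proof of Theorem \ref{test}}

Let $\J(E)<\infty$ and $r_k=L\tau(2^kE)$ for $k\ge0$. By \eqref{basic}, $r_{k+1}\le2r_k$. Also $\int_s^{2s}a(\sigma)b(\sigma)\sigma^{-2}d\sigma\ge\tau(s)/2$, so
\begin{equation}\label{radii}
\sum_{k\ge0}r_k\le2L\J(E).
\end{equation}

\noindent{\it Step 1: If the closed ball $D$ with centre $y_0$ and radius $12L\J(E)$ lies in $\Omega$, then $Q(E,r_0,y_0)\le2$.}

Suppose not. We construct points $y_k$ such that $|y_{k+1}-y_k|\le4r_k$ and
\begin{equation}\label{chain}
Q(2^kE,r_k,y_k)>2 .
\end{equation}
Assume that $y_0,\dots,y_k$ have been found. By \eqref{radii}, $\overline B_{6r_k}(y_k)\subset D$. Lemma \ref{lgrow} gives $Q(2^kE,2r_k,y_k)>2^{N+3}$. Apply Lemma \ref{lcov} with $\rho=2r_k$ and $r=r_{k+1}$ to whichever of $|\nabla u|$ and $v$ attains the maximum in $Q$. We obtain $y_{k+1}\in\overline B_{4r_k}(y_k)$ with $Q(2^kE,r_{k+1},y_{k+1})>8$. Doubling the level multiplies $a$ by at most $2$ and $b^2$ by at most $4$. Hence \eqref{chain} holds for $k+1$.

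All the balls $B_{r_k}(y_k)$ lie in the compact set $D$, on which $|\nabla u|$ and $v$ are bounded. Since $a(2^kE)\to\infty$ and $b(2^kE)\to\infty$, this contradicts \eqref{chain}.

\medskip\noindent{\it Step 2: Conclusion.}
Let $C_0=24L$, $R\ge C_0\J(E)$ and $\overline B_R(x)\subset\Omega$. Step 1 applies at every $y\in\overline B_{R/2}(x)$, and $r_0\le R/12$ by \eqref{radii}. Since $v$ is subharmonic, $v(x)\le V_{r_0}(x)\le2b(E)^2$. Lemma \ref{lcov} with $\rho=R/4$ and $r=r_0$ gives $A_{R/4}(x)\le2^{N+1}a(E)$. This proves \eqref{est}.

If $\Omega=\R^N$ and $\J(1)<\infty$, then \eqref{est} is available for every $x$ and every $E>0$. Letting $E\to0$ gives $v\equiv0$. Then $f(|\nabla u|)\le\Delta v=0$, so $u$ is constant. \qed

\section{Proof of Theorems \ref{tliou} and \ref{tbd}}

\noindent{\bf Proof of Theorem \ref{tliou}.}
The implication (iii)$\Rightarrow$(ii) is Theorem \ref{trad}(i), and (ii)$\Rightarrow$(i) is trivial. Theorem \ref{test} gives (i)$\Rightarrow$(iv), and Lemma \ref{lIJ} gives (iv)$\Rightarrow$(iii). \qed

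\medskip\noindent{\bf Proof of Theorem \ref{tbd}.}
(i) Both (H1) and (H2) hold, so $\J(1)<\infty$. By Lemma \ref{ldbl} for $g$, we have $\int_s^\infty b(\sigma)\sigma^{-2}d\sigma\le Cb'(s)$ for $s\ge1$. Writing $a(\sigma)^2=a(1)^2+2\int_1^\sigma aa'$ and using Fubini's theorem, we obtain
$$
\int_1^\infty\frac{a^2b}{\sigma^2}\,d\sigma\le C+C\int_1^\infty aa'b'<\infty .
$$
For $0<R\le R_0:=C_0\J(1)$ put $\Theta(R)=a(\J^{-1}(R/C_0))$. The substitution $R=C_0\J(\sigma)$ shows that $\int_0^{R_0}\Theta=C_0\int_1^\infty a^2b\,\sigma^{-2}d\sigma<\infty$.

A bounded Lipschitz domain satisfies a uniform interior cone condition. Hence there are $\varepsilon\in(0,1)$ and $t_0\in(0,R_0]$ such that, for each $x\in\Omega$ and a suitable unit vector $\nu=\nu(x)$,
$$
\overline B_{\varepsilon t}(x+t\nu)\subset\Omega\qquad\mbox{for }0<t\le t_0.
$$
Let $U(t)$ be the mean of $u$ over $B_{\varepsilon t/4}(x+t\nu)$, that is, the mean of $u(x+t\nu+\varepsilon t\zeta/4)$ over $\zeta\in B_1$. Then $U(0^+)=u(x)$, and Theorem \ref{test} gives
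$$
|U'(t)|\le2\av{|\nabla u|}{B_{\varepsilon t/4}(x+t\nu)}\le2^{N+2}\Theta(\varepsilon t).
$$
So $|u(x)-U(t_0)|$ is bounded independently of $x$. The ball defining $U(t_0)$ lies in the compact set $\{y\in\Omega:{\rm dist}(y,\partial\Omega)\ge\varepsilon t_0/2\}$. Hence $u$ is bounded.

(ii) We use the notation of Section 4. By \eqref{conv} and \eqref{upper}, $\gamma(z)z'\le N\phi(w)w'$, so $K(z)\le K(z(0))+NH(w)$. Thus $w\to\infty$ as $r\to R$, and $K(z)\le2NH(w)$ on some interval $[r_1,R)$. On this interval $w'\le\gamma(z)\le1/b'(2NH(w))$. Therefore
$$
\int_{r_1}^Ru'\,dr\ge\int_{r_1}^Rww'\,b'(2NH(w))\,dr=\int_{H(w(r_1))}^\infty a(s)a'(s)b'(2Ns)\,ds .
$$
The last integrand is at least $\frac1{2N}(aa'b')(2Ns)$, so the integral diverges. \qed

\medskip\noindent{\bf Proof of Corollary \ref{cp}.}
Here $b'(s)$ is a constant multiple of $s^{-2p/(2p+1)}$. With $s=H(t)$, the integrals of $a'b'$ and $aa'b'$ become multiples of the integrals of $H(t)^{-2p/(2p+1)}$ and $tH(t)^{-2p/(2p+1)}$. Moreover,
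$$
2\int_0^tF\le H(t)^2\le\int_0^{2t}F,
$$
as shown in the proof of \cite[Lemma 4.1]{S}. This follows by integrating $F(t)\le\phi(t)H(t)\le tf(t)\le F(2t)$. Now apply Theorems \ref{tliou}, \ref{tbd} and \ref{trad}(ii). \qed

\medskip\noindent{\bf Proof of Corollary \ref{cpq}.}
Up to constant factors, $a(s)=s^{2/(q+2)}$ and $b(s)=s^{1/(2p+1)}$. So $\J(1)<\infty$ if and only if $pq>1$, and the first claim follows from Theorem \ref{tliou}. If $pq>1$, then $\J(E)$ is a multiple of $E^{-2(pq-1)/((q+2)(2p+1))}$. Choosing $E$ so that $C_0\J(E)=R=d(x)/2$, we get the stated bounds for $v(x)$ and for the mean of $|\nabla u|$ over $B=B_{R/4}(x)$. The pointwise bound then follows from the interior estimate
$$
|\nabla u(x)|\le C\av{|\nabla u|}B+CR\sup_B|\Delta u|
$$
and the bound on $v$ in $B$. \qed

\section{Proof of Theorem \ref{tex}}

It suffices to treat $N=3$, since further variables can be added trivially. We write points as $(x,y)\in\R\times\R^2$ and construct a solution that is $\Z^2$-periodic in $y$. The idea is to make $\Delta u$ as large as we please, while $\nabla u$ is large only in and near very thin tubes parallel to the $x$-axis. Exponential growth in thin channels is the classical obstruction in theorems of Domar's type \cite{Do}.

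We may assume that $1\le\kappa<2$. The function $\omega(t)=\log^\kappa(e+t)-1$ is increasing and concave, with $\omega(0)=0$ and $\omega'(0)\le1$. So $\omega$ is subadditive, $\omega(t)\le t$, and $f\le c(1+\omega)$. Fix $m\in(1,2/\kappa)$ and let $m'$ be the conjugate exponent. Norms and convolutions are taken on the torus $\R^2/\Z^2$, and a bar denotes the mean over it. Let $\Gamma$ be the Green function of the torus, $\Delta\Gamma=1-\delta_0$, with the additive constant chosen so that $\Gamma\ge0$. It has a logarithmic singularity, so $\Gamma\in W^{1,m}\cap L^{m'}$. Below, $C,C_1,C_2$ depend only on $\kappa$ and $m$.

\medskip\noindent{\it Step 1: The cross-sections.}
Let $\Phi(y)=(1-|y|^2)_+^3\in C^2(\R^2)$. In the unit disc,
$$
\Delta\Phi=-12(1-|y|^2)(1-3|y|^2)\ge-12\Phi .
$$
Given $M\ge1$, an integer $n\ge\sqrt{2M}$ and a number $k\ge4n$, put
$$
\beta(y)=\sum_{\ell\in\Z^2}\Phi\big(k(y-\ell/n)\big),\qquad
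\beta^*(y)=\sum_{\ell\in\Z^2}\Phi\big(k(y-\ell/n)/2\big).
$$
Then $\Delta\beta\ge-12k^2\beta$, and $\beta^*\ge(3/4)^3$ on $\{\beta>0\}$. Also $\bar\beta=\pi n^2/(4k^2)$, so $M/\bar\beta\le k^2$.

The function $\mu(y)=\beta(y/n)/\bar\beta$ is $\Z^2$-periodic with mean $1$. Define $\theta(y)=Mn^{-2}(\Gamma*\mu)(ny)$. Then $\theta\in C^2$, $\theta\ge0$ and
\begin{equation}\label{theta}
\Delta\theta=M-M\beta/\bar\beta\ge M-k^2\beta .
\end{equation}
By Young's inequality, $\|\theta\|_m+\|\nabla\theta\|_m\le CM/n$. Hence the Lipschitz function $\sigma=\theta+|\nabla\theta|+k^\kappa\beta^*$ satisfies
$$
\|\sigma\|_m\le CM/n+Ck^\kappa(n/k)^{2/m}.
$$
Since $\kappa<2/m$, this can be made arbitrarily small by choosing first $n$ and then $k$ large.

Let $M_0,M_1,\ldots\ge1$ be numbers to be fixed in Step 4. For each $j\ge0$ we take $k_j,\beta_j,\theta_j,\sigma_j$ as above, with $M=M_j$ and $\|\sigma_j\|_m\le2^{-j}$.

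\medskip\noindent{\it Step 2: Construction of $u$.}
Let $\chi_{-1}=\chi_0=1$ and $\chi_j(x)=(|x|-j)_+^3$ for $j\ge1$. These functions are even, convex and $C^2$. They satisfy $\chi_j+|\chi_j'|\le C\cosh x$, and $\chi_{j-1}\ge1$ on the support of $\chi_j$. Define
$$
u_j=\chi_j(x)\big[\theta_j(y)+\cosh(4k_jx)\beta_j(y)\big],\qquad u=1+\sum_{j\ge0}u_j .
$$
The sum is locally finite, so $u\in C^2$ and $u\ge1$. We have $\chi_j''\ge0$ and $(\chi_j\cosh4k_jx)''\ge16k_j^2\chi_j\cosh4k_jx$. With \eqref{theta} this gives
\begin{equation}\label{lapu}
\Delta u_j\ge\chi_j\big[M_j-k_j^2\beta_j+4k_j^2\cosh(4k_jx)\beta_j\big]\ge M_j\chi_j .
\end{equation}
Furthermore,
$$
|\nabla u_j|\le C\cosh x\,(\theta_j+|\nabla\theta_j|)+Ck_j\cosh x\,\cosh(4k_jx)\,{\bf1}_{\{\beta_j>0\}} .
$$
Applying $\omega$ to the last term gives at most $Ck_j^\kappa(1+|x|)^\kappa\beta_j^*$. Put $\eta_j=\chi_{j-1}\cosh x$. Since $\nabla u_j=0$ outside the support of $\chi_j$, subadditivity and $\omega(t)\le t$ yield
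\begin{equation}\label{gradu}
\omega(|\nabla u|)\le C_1\sum_{j\ge0}\eta_j(x)\sigma_j(y).
\end{equation}

\medskip\noindent{\it Step 3: Construction of $v$.}
Each $\eta_j$ is convex, and $\eta_j\le C_2\cosh2x$. Let $\psi_j=2^{-j}\|\Gamma\|_{m'}-\Gamma*\sigma_j$. Since $\sigma_j$ is Lipschitz, $\psi_j\in C^2$. By H\"older's inequality,
$$
0\le\psi_j\le2^{-j}\|\Gamma\|_{m'},\qquad\Delta\psi_j=\sigma_j-\bar\sigma_j\ge\sigma_j-2^{-j}.
$$
Define
$$
v=c\Big[(1+C_1C_2)\cosh2x+C_1\sum_{j\ge0}\eta_j(x)\psi_j(y)\Big].
$$
This sum is again locally finite, and $v>0$. By \eqref{gradu},
$$
\Delta v\ge c\Big[(4+4C_1C_2-2C_1C_2)\cosh2x+C_1\sum_{j\ge0}\eta_j\sigma_j\Big]\ge c\big[1+\omega(|\nabla u|)\big]\ge f(|\nabla u|).
$$

\medskip\noindent{\it Step 4: Choice of the $M_j$.}
We have $v\le\Lambda\cosh2x$, where $\Lambda=c(1+C_1C_2+2C_1C_2\|\Gamma\|_{m'})$ does not depend on the $M_j$. We may therefore take
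$$
M_j=1+g\big(\Lambda\cosh(2j+4)\big).
$$
By \eqref{lapu}, $\Delta u\ge M_0\ge g(v)$ for $|x|\le2$, and $\Delta u\ge M_j\ge g(v)$ for $j+1\le|x|\le j+2$, $j\ge1$. Thus $(u,v)$ is a positive entire solution of \eqref{ineq}. \qed

\end{document}
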